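\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\dd}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\sd}{\!\cdot\!}

\begin{document}

\begin{center}
{\bf \LARGE The twist-four correction to the Gross-Llewellyn Smith sum rule
at next-to-leading order of QCD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.3in
\begin{center}{\bf \Large Abstract}\end{center}

The leading-twist part of the Gross-Llewellyn Smith (GLS) sum rule is known
through order $\alpha_s^4$, while its twist-four term has been used with a
tree-level coefficient and leading logarithms only. We calculate the complete
$O(\alpha_s/Q^2)$ twist-four correction. In the $\MS$ scheme it multiplies the
tree-level term by
$1-(\alpha_s/\pi)[\frac{29}{36}+\frac89\ln(Q^2/\mu^2)]$. The same factor
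applies to the polarized Bjorken sum rule. For the unpolarized Bjorken sum rule
$\frac{29}{36}$ is replaced by $\frac98$. We repeat the Ch\'yla--Kataev
analysis of the CCFR measurement at this accuracy and find
$\alpha_s(M_Z)=0.1125\pm0.001(stat)^{+0.004}_{-0.006}(syst)\pm0.003(twist)
\pm0.002(trunc)$. The new term contributes $+0.0004$.

\vskip 0.4in

{\bf 1.}~~~
Ch\'yla and Kataev \cite{CK} analysed the GLS sum rule at order $\alpha_s^3$.
They used a parton-model recipe for quark thresholds and a tree-level twist-four
term, and obtained
$\alpha_s(M_Z)=0.115\pm0.001(stat)\pm0.005(syst)\pm0.003(twist)
\pm0.0005(scheme)$. The twist-four term was the largest source of theoretical
error there, and again in the later CCFR analysis \cite{Kim}.

Since then the perturbative series and the mass effects have been calculated
more accurately. The coefficient function of the twist-four operator has stayed
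at the leading-logarithmic level \cite{SV,JS,Kaw}, a limitation pointed out in
\cite{CP}. It enters resummed and higher-order analyses
\cite{CP,Con,Huang,Gab}, and it is needed to interpret the lattice calculation
of the sum rule, which has reached percent-level statistical precision
\cite{Can}. One-loop coefficient functions are available for the twist-three
part of $g_2$ \cite{JO} and for nuclear double scattering in other observables
\cite{EKX}. We know of none for the twist-four terms of the sum rules.

In this paper we calculate this coefficient at next-to-leading order (NLO). The
result is stated in Sec.~3, derived in Secs.~4 and 5, and applied to the data in
Sec.~6.

\medskip
{\bf 2.}~~~
We remove target-mass effects by using the Nachtmann moment,
\begin{equation}
GLS=\frac12\int_0^1dx\,\frac{\xi^2}{x^2}\,\frac{1+2\eta}{3}\,
F_3^{\bar\nu p+\nu p}(x,Q^2)=3(1-\Delta),
\end{equation}
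where $\eta^2=1+4m_p^2x^2/Q^2$ and $\xi=2x/(1+\eta)$. Light quarks are massless.
We write $\Delta=\Delta_{pert}+\Delta_4+O(Q^{-4})$, $a=\alpha_s/\pi$ and
$a_s=\alpha_s/4\pi$. The three theoretical problems identified in \cite{CK} now
stand as follows.
\begin{itemize}
\item \underline{Quark masses.} Heavy-quark loops are known exactly at order
$\alpha_s^2$ \cite{BvN}. Take three light flavours, $Q^2\simeq3$ GeV$^2$ and pole
masses 1.5 and 4.5 GeV. Then eq.~(15) of \cite{BvN} adds $0.07a^2$ to
$\Delta_{pert}$.
\item \underline{Higher orders.} The series of \cite{LV} has been extended to
four loops, including the singlet part \cite{BCK}. With the mass term included,
$n_f=3$ and $\mu=Q$,
\begin{equation}
\Delta_{pert}=a+3.65\,a^2+18.98\,a^3+160.4\,a^4 .
\label{pert}
\end{equation}
\item \underline{Twist four.} The non-logarithmic $O(\alpha_s)$ term of
$\Delta_4$ has been missing. Without it, a matrix element fitted to the sum rule
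cannot be assigned to a definite renormalization scheme.
\end{itemize}

\medskip
{\bf 3.}~~~
The relevant operators are
$O^{S,NS}_\mu=\bar ug\tilde G_{\mu\nu}\gamma^\nu\gamma_5u\pm(u\to d)$, with
$\langle p|O_\mu|p\rangle=2p_\mu\dd{O}$ and the sign convention of \cite{BK}. In
$d=4-2\ep$ dimensions we represent $O_\mu$ by its dual tensor
$\bar q\,gG_{[\alpha\beta}\gamma_{\lambda]}\gamma_5q$, with anticommuting
$\gamma_5$. The evanescent operator is defined with five totally antisymmetrized
$\gamma$-matrices \cite{DG}. This specifies the $\MS$ scheme. Our main result is
\begin{equation}
\Delta_4=\frac8{27}\,C\,\frac{\dd{O^S(\mu)}}{Q^2},\qquad
\boxed{\,C=1+a_s\Big[\frac{13}3C_F-3C_A-\frac83C_F\ln\frac{Q^2}{\mu^2}\Big]
+O(a_s^2)\,}
\label{main}
\end{equation}
The same $C$ multiplies the twist-four matrix element $f_2^{p-n}$ in the
polarized Bjorken sum rule.

We also treat the trace of the hadronic tensor,
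$U=\frac12\int_0^1dx(\xi/x)^2[3F_1-\eta^2F_2/2x]^{\bar\nu p-\nu p}$. Its
twist-four term is $-\frac43C_U\dd{O^{NS}}/Q^2$, with
\begin{equation}
C_U=1+a_s\Big[-\frac32C_A-\frac83C_F\ln\frac{Q^2}{\mu^2}\Big]+O(a_s^2).
\label{CU}
\end{equation}
By the Adler sum rule, $\int dx\,F_1^{\bar\nu p-\nu p}=(2U+1)/3$ up to
target-mass terms. Hence $C_U$ is also the correction factor for the unpolarized
Bjorken sum rule.

Only graphs with one open quark line contribute at this order. Two-gluon
operators are flavour singlets and even under charge conjugation, and three-gluon
operators have dimension at least six. We therefore need the self-energy graph,
the box and the two vertex graphs, each to second order in the covariant
derivative of a background field.

\medskip
{\bf 4.}~~~
We use the external-field operator method \cite{SV,NSVZ} in the background
Feynman gauge \cite{Abb}. As usual, the coefficient functions follow from
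expanding the graphs in the soft quantities before integration \cite{GLT}. In
this section we stay in four dimensions and regulate the gluon propagator
analytically.

\underline{Algebra.} Work in Euclidean space with $\Pi=-iD$,
$F_{\alpha\beta}=[\Pi_\alpha,\Pi_\beta]$,
$\tilde F_{\alpha\beta}=\frac12\vep_{\alpha\beta\kappa\lambda}F_{\kappa\lambda}$
and $F(b,c)=F_{\alpha\beta}b_\alpha c_\beta$. For a left-handed quark $\chi$,
slashed vectors become quaternions $v=v_\mu e_\mu$, with
$b\sd c={\rm Re}\,b\bar c$ and
\begin{equation}
\begin{gathered}
e_\mu ve_\mu=-2\bar v,\qquad e_\mu v\bar e_\mu=4\,{\rm Re}\,v,\\
v\bar bc=v(b\sd c)-b(v\sd c)+c(v\sd b)+[v,b,c],\qquad
[v,b,c]\sd v'=\vep(v,b,c,v').
\end{gathered}
\label{quat}
\end{equation}
Let $\langle X\rangle$ be the spin-one part of $\chi^\dagger X\chi$, modulo total
derivatives. Covariance allows four terms in
$\langle e_\lambda\Pi_\alpha\Pi_\beta\rangle$. The Dirac equation gives
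$\langle e_\lambda\Pi_\alpha\Pi_\lambda\rangle=
\langle e_\lambda\Pi_\lambda\Pi_\beta\rangle=
\langle e_\lambda\bar\Pi\Pi\rangle=0$, which fixes their ratios:
\begin{equation}
\langle e_\lambda\Pi_\alpha\Pi_\beta\rangle=5\delta_{\alpha\beta}V_\lambda
-\delta_{\lambda\alpha}V_\beta-\delta_{\lambda\beta}V_\alpha
+3\vep_{\lambda\alpha\beta\sigma}V_\sigma .
\end{equation}
Writing $p$ for a symmetrically ordered $\Pi$, we have
\begin{equation}
\begin{gathered}
\langle v\,(b\sd p)(c\sd p)\rangle=5(b\sd c)(v\sd V)-(v\sd b)(c\sd V)
-(v\sd c)(b\sd V),\\
\langle vF(b,c)\rangle=6\vep(v,b,c,V)
=3\,{\rm Re}[v(\bar cV\bar b-\bar bV\bar c)],\\
\langle v\tilde F(b,c)\rangle=6(v\sd b)(c\sd V)-6(v\sd c)(b\sd V).
\end{gathered}
\label{rules}
\end{equation}
The twist-four operator is
$O_\sigma=\langle e_\lambda\tilde F_{\lambda\sigma}\rangle=18V_\sigma$, and the
current is $J_\sigma=\langle e_\sigma\rangle$.

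\underline{Propagators and colour.} To the required order, symmetrically ordered
functions of $\Pi$ multiply as
\begin{equation}
f\star g=fg+\tfrac12F_{\alpha\beta}\,\partial_\alpha f\,\partial_\beta g .
\label{star}
\end{equation}
The gluon kinetic operator is
$\Omega_{\alpha\beta}=\Pi^2\delta_{\alpha\beta}+2F_{\alpha\beta}$. We replace
$\Omega^{-1}$ by $\mu^{2u}\Omega^{-w}$, where $w=1+u$. Omitting $\mu^{2u}$, the
quark and gluon propagators are given by
\begin{equation}
\bar S(k)=\frac k{k^2}+\frac{\tilde F(k,e_\sigma)e_\sigma}{k^4},\qquad
D_{\alpha\beta}(l)=\delta_{\alpha\beta}D+2F_{\alpha\beta}D',\qquad
D=(l^2)^{-w},
\label{prop}
\end{equation}
where the prime means $d/dl^2$.

The covariant momenta of the quark and the gluon in a loop commute with each
other, and their sum acts as $\Pi$ on the external quark. After integration the
symmetrically ordered part depends only on this sum. We may therefore route $p$
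through the gluon, with colour factor $C_F$. An explicit $F$ outside the loop also
carries $C_F$. On the quark line inside the loop it carries $C_q=C_F-C_A/2$, and
on the gluon line it carries $C_g=C_A/2$.

\underline{Projections.} Contracting the current indices with a tensor
$t_{\mu\nu}$ defines a linear map $L(v)=t_{\mu\nu}e_\mu\bar ve_\nu$. We use three
maps,
\begin{equation}
L(v)=\big(\,n\,(q\sd v)\,;\ q\,(n\sd v)\,;\ v\,(n\sd q)\,\big),
\end{equation}
and list all results as triples in this order.
\begin{itemize}
\item $L_1-L_2$ corresponds to
$t_{\mu\nu}\propto\vep_{\mu\nu\rho\sigma}q_\rho n_\sigma$ and gives $GLS$.
\item $L_3$ corresponds to $t_{\mu\nu}\propto\delta_{\mu\nu}\,n\sd q$ and gives
$U$.
\item $L_1+L_2-L_3$ corresponds to $t_{\mu\nu}\propto q_\mu n_\nu+n_\mu q_\nu$.
By current conservation it has no dimension-five term.
\end{itemize}
The crossed ordering of the currents supplies the other flavour. Right-handed
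quarks differ only by $\vep\to-\vep$, which gives the statement on the polarized
sum rule in Sec.~3.

The Nachtmann projection is the average over directions of $q$. Up to a common
factor, this equals setting $V=n$ and summing $n$ over the four unit vectors. We
put $q^2=1$.

\underline{Tree graph.} Let $r=q+p$. The second-order part of
$(r^2)^{-u}\bar S(r)$ is
$$-w\,q\,p^2+2w(w+1)\,q\,(q\sd p)^2-2w\,p\,(q\sd p)
+\tilde F(q,e_\sigma)e_\sigma .$$
By (\ref{rules}) the four structures project on $(72;18;18)$, $(18;3;3)$,
$(18;0;0)$ and $(0;18;-18)$. The sum is
\begin{equation}
M^{(0)}(u)=(36u^2-36;\ 6u^2+12;\ 6u^2-24).
\end{equation}
The tree graph is $M^{(0)}(0)$, and its dimension-three part is $(4;1;1)$. Thus
$GLS$ measures $J-16V/Q^2=J-\frac89O/Q^2$, while $U$ measures $J-\frac43O/Q^2$.
These are the known results \cite{SV,BK}.

\underline{Integrals.} Each loop gives $a_s\int$, where
$\int\equiv\int d^4k/(\pi^2t^u)$ and $t=k^2$. Put $y=k\sd q$, $K=k+q$ and
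$$\kappa_1=K\sd q,\quad\kappa_2=K\sd k,\quad\kappa_3=2y\kappa_1-\kappa_2,\quad
\kappa_4=2y\kappa_2-t\kappa_1,\quad\kappa_5=2y\kappa_4-t\kappa_2 .$$
The angular average of $1/K^2$ is $1/\max(1,t)$, so
\begin{equation}
\begin{gathered}
I_m\equiv\int\frac1{t^mK^2}=\frac1{(u+m-1)(2-u-m)},\\
h_m\equiv\frac{I_m-I_{m-1}}2=\frac1{(u+m-1)(u+m-2)(u+m-3)} .
\end{gathered}
\end{equation}
Terms without a $K$ denominator are scaleless. In a numerator over $K^2$ we may
therefore set $y=-(1+t)/2$. If the numerator is linear in the $\kappa_i$, the
integral then follows from the substitutions
\begin{equation}
(\kappa_1,\dots,\kappa_5)\to(1,-1,-t,1,-1),\qquad t^{-m}\to h_m .
\label{sub}
\end{equation}
Terms with $K^{-4}$ are first integrated by parts, using
$K_\mu/K^4=-\frac12\partial_\mu K^{-2}$. We write
$\rho_kv=v-2k(k\sd v)/k^2$, so that
$\partial_\alpha(k/k^2)=\rho_ke_\alpha/k^2$.

\underline{Self-energy graph.} The three integrals needed are
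$$\int\frac K{tK^2}=h_1q,\qquad\int\frac K{tK^4}=u(2-u)h_1q,\qquad
-w\int\frac K{t^2K^2}=(2-u)h_1q .$$
With them the loop $e_\alpha S(K)e_\beta D_{\alpha\beta}$ becomes
$$-2h_1\big[C_F\,r\,(r^2)^{-u}
+(2-u)(uC_q+2C_g)\tilde F(q,e_\sigma)e_\sigma\big].$$
The function $r(r^2)^{-u}$ is half the $\star$-anticommutator of its two factors.
The two outer propagators therefore turn it into $(r^2)^{-u}S(r)$. In the second
term they reverse the sign, since $q\sd\tilde F(q,e_\sigma)e_\sigma=0$. Hence
\begin{equation}
M^{se}=-2h_1\big[C_FM^{(0)}(u)-(2-u)(uC_q+2C_g)\,(0;18;-18)\big].
\label{se}
\end{equation}

\underline{Box graph.} The integrand is
$e_\alpha\,S(k)\star L(\bar S(K))\star S(k)\,e_\beta D_{\alpha\beta}(p-k)$. Define
\begin{gather*}
N=L(K)/K^2,\qquad A=N\sd V,\qquad B=(k\sd V)(k\sd N)/t,\\
X=k\sd\partial A-(k\sd V)\,\partial\sd N,\qquad
Y=K\sd\rho_kL(V)-(K\sd V)\,{\rm tr}(\rho_kL).
\end{gather*}
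At $F=0$ the contracted quark string is $2\rho_kN/t$. The $C_F$ term below comes
from multiplying it by $D'p^2+2D''(k\sd p)^2$. The $C_g$ term comes from
$2F_{\alpha\beta}D'$.

On the quark line there are four sources of $F$. Apart from a common factor
$-2D/t^2$, they give:
\begin{itemize}
\item $12A-48B$ from the $F$ terms of the two $S(k)$;
\item $6A-24B$ from (\ref{star}) between the two $S(k)$;
\item $-12X$ from (\ref{star}) between either $S(k)$ and $N$;
\item $-6tY/K^4$ from the $F$ term of $S(K)$.
\end{itemize}
Altogether,
\begin{multline}
M^{box}=\int\frac1{t^3}\Big\{-4wC_F\big[(8u-2)B-(5u+1)A\big]-72wC_g(2B-A)\\
-2C_q\big[18A-72B-12X-6tY/K^4\big]\Big\}.
\end{multline}
With $Z=y-2\kappa_1\kappa_2/K^2$, the projections are
\begin{gather*}
K^2A=(4;1;1)\,\kappa_1,\qquad K^2B=(\kappa_1;\ y\kappa_2/t;\ y\kappa_2/t),\\
K^2X=(3Z;\ 0;\ Z-2y),\qquad tY=(0;\ -3\kappa_4;\ -\kappa_4-2t\kappa_1).
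\end{gather*}
In units of $h_3$, the integrals of $A$, $B$, $X$ and $tY/K^4$ with weight
$t^{-3}$ are
$$(4;1;1),\qquad\Big(1;\frac{2u+3}{2u+6};\frac{2u+3}{2u+6}\Big),\qquad
(6w;0;0),\qquad(0;\,3w(u-1);\,3w^2).$$
The resulting $M^{box}$ is given in Table~2.

\underline{Vertex graphs.} The two graphs are exchanged by reversing the quark
line. This sends $\vep\to-\vep$ and $F\to-F$, and leaves (\ref{rules}) unchanged.
They are therefore equal.

In one of them the propagators are $S(k)$, $S(K)$, $S(r)$, in this order, and the
gluon spans the first two. Write $L(v)=\ell\,(m\sd v)$, with a sum over a basis in
the case of $L_3$. Contraction of the gluon indices by (\ref{quat}) gives the
numerator
$$T(K,r,k)=K\bar m\,r\bar k\,\ell=
\big(K\bar qr\bar kn;\ K\bar nr\bar kq;\ 4(n\sd q)(k\sd r)K\big).$$
Expanding $D((p-k)^2)\,r/r^2$ to second order in $p$ produces
\begin{gather*}
P_{bc}=\langle T(K,q,k)(b\sd p)(c\sd p)\rangle,\qquad
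P_0=\langle T(K,q,k)p^2\rangle,\\
R_b=\langle T(K,p,k)\,b\sd p\rangle .
\end{gather*}
There are six sources of an explicit $F$:
\begin{align*}
W_1&=\langle T(K,e_\sigma,k)\tilde F(q,e_\sigma)\rangle&&\text{from }S(r),\\
W_2&=\langle T(K,\rho_qe_\beta,k)F(k,e_\beta)\rangle
&&\text{from (\ref{star}) between the loop and }S(r),\\
W_3&=\langle e_\alpha\bar k\ell\,F(e_\alpha,K\bar mq)\rangle
&&\text{from the gluon},\\
W_4&=\langle T(K,q,e_\sigma)\tilde F(k,e_\sigma)\rangle&&\text{from }S(k),\\
W_5&=\langle T(e_\sigma,q,k)\tilde F(K,e_\sigma)\rangle&&\text{from }S(K),\\
W_6&=\tfrac12\langle T(\rho_Ke_\beta,q,\rho_ke_\alpha)F_{\alpha\beta}\rangle
&&\text{from (\ref{star}) between }S(k)\text{ and }S(K).
\end{align*}
These twelve quantities follow from (\ref{quat}) and (\ref{rules}) and are listed
in Table~1. The graph equals
\begin{multline}
M^{v}=\int\frac1{t^2K^2}\Big\{C_F\Big[4P_{qq}-P_0-2R_q+W_1
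-\frac wt\big(4P_{kq}+P_0-2R_k-W_2\big)\\
+\frac{2w(w+1)}{t^2}P_{kk}\Big]-\frac{2w}tC_gW_3
+C_q\Big[\frac{W_4}t+\frac{W_5}{K^2}+W_6\Big]\Big\}.
\end{multline}
The $C_F$ and $C_g$ parts follow directly from (\ref{sub}). The three $C_q$ terms
integrate to
\begin{gather*}
\big(-36h_3;\ 0;\ 12h_2-12h_3\big),\qquad
\Big(-\frac{36}w;\ 0;\ \frac{36(1+2u)}{1-u^2}\Big),\\
\Big(-36wh_3;\ \frac{36}{(1-u)(2+u)};\ 0\Big).
\end{gather*}
The resulting $M^v$ is also given in Table~2.

\underline{Sum.} Let $M=M^{se}+M^{box}+2M^v$. From (\ref{se}) and Table~2,
\begin{equation}
M_1+M_2-M_3=0
\label{ward}
\end{equation}
for every $u$, and separately for $C_F$, $C_q$ and $C_g$. This is current
conservation. It was not used in the calculation, so it tests the finite parts of
all three columns.

Relative to the tree graph, the GLS projection is $H=-(M_1-M_2)/48$:
\begin{align}
H(u)={}&C_F\Big[\frac8{3u}+\frac{19}{12(1-u)}-\frac{17}{6(2-u)}-\frac4{3(1+u)}
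+\frac5{6(2+u)}-\frac{11}{12(3+u)}\Big]\nonumber\\
&+C_q\Big[\frac5{4(1-u)}+\frac2{2+u}+\frac3{4(3+u)}\Big]\nonumber\\
&+C_g\Big[\frac1{2(1-u)}-\frac1{2+u}+\frac3{2(3+u)}\Big].
\label{H}
\end{align}
For the trace, put $H_U=-M_3/24$. Up to terms of order $u$,
\begin{equation}
H=\frac{8C_F}{3u}+\frac{13}9C_F-C_A,\qquad
H_U=\frac{8C_F}{3u}-\frac{26}9C_F+\frac12C_A .
\label{Hexp}
\end{equation}

\medskip
{\bf 5.}~~~
We have shown that the twist-four term is proportional to
$[1+a_s(\mu^2/Q^2)^uH(u)]\,O_u$. Here $O_u$ is the unsubtracted operator,
evaluated with the same modified gluon propagator. It remains to relate $O_u$ to
the $\MS$ operator.

Consider a one-loop Green function of $O$ at infrared-safe momenta, with both
regulators $u$ and $\ep$ present. Let $z(\ep,u)\,O/t^{2+u}$ be the angular average
of the logarithmically divergent part of its integrand. With the $\MS$ measure, the
region $t>\mu^2$ of this part contributes
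$$a_s\,\frac{e^{\gamma_E\ep}}{\Gamma(2-\ep)}\,\frac{z(\ep,u)}{\ep+u}\,O .$$
The remainder is regular at $\ep=u=0$, so it is the same in both schemes. Put
$z=z_0+z_\ep\ep+z_uu+\dots$. Comparing the case $\ep=0$ with the minimally
subtracted case $u=0$ gives
\begin{equation}
O_u=\Big[1+a_s\Big(\frac{z_0}u+z_u-z_\ep-z_0\Big)\Big]O_{\MS}(\mu).
\label{conv}
\end{equation}

We calculate $z$ for a general operator
$\bar\psi\Gamma_{\alpha\beta}F_{\alpha\beta}\psi$. Under $\Pi\to\Pi+\phi$, where
$\phi$ is the quantum gluon field,
$$\Gamma_{\alpha\beta}F_{\alpha\beta}\to\Gamma_{\alpha\beta}
\big(F_{\alpha\beta}+2[\Pi_\alpha,\phi_\beta]+2\phi_\alpha\phi_\beta\big).$$
Gluon exchange between the quarks, the quark field renormalization and the
$\phi\phi$ tadpole contribute, respectively,
\begin{equation}
\frac{C_q}d\gamma_\rho\gamma_\sigma\Gamma_{\alpha\beta}\gamma_\sigma\gamma_\rho
F_{\alpha\beta},\qquad
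-\frac{2w(d-2)}dC_F\Gamma_{\alpha\beta}F_{\alpha\beta},\qquad
-4wC_g\Gamma_{\alpha\beta}F_{\alpha\beta}.
\label{easy}
\end{equation}
The remaining graph is
$-2\Gamma_{\alpha\beta}\,(l_\alpha\star D_{\beta\rho}(l))\,S(k)\gamma_\rho$ with
$l=p-k$, together with its equal mirror image. In $d$ dimensions the $F$ term of
$S(k)$ is $-k_\sigma\gamma_{\sigma\kappa\lambda}F_{\kappa\lambda}/2t^2$, where
several indices on $\gamma$ denote an antisymmetrized product. Expanding to second
order in $p$, averaging over $k$ and using the Dirac equation, we obtain
\begin{equation}
-\frac{2w(d-2w)}{d(d+2)}C_F\,\Xi_1-\frac1dC_q\,\Xi_2-\frac{2w}dC_g\,\Xi_3,
\label{emit}
\end{equation}
where
\begin{gather*}
\Xi_1=\Gamma_{\alpha\beta}(\gamma_\alpha\gamma_\beta\Pi^2+2F_{\alpha\beta}
-\gamma_\lambda\gamma_\beta F_{\alpha\lambda}),\qquad
\Xi_2=\Gamma_{\alpha\beta}\gamma_{\alpha\kappa\lambda}\gamma_\beta
F_{\kappa\lambda},\\
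\Xi_3=\Gamma_{\alpha\beta}(2\gamma_\alpha\gamma_\lambda F_{\beta\lambda}
+\gamma_\lambda\gamma_\beta F_{\alpha\lambda}).
\end{gather*}

For our operator $\Gamma_{\alpha\beta}=\omega_{\alpha\beta\lambda}\gamma_\lambda$,
with $\omega$ a constant antisymmetric tensor and $\gamma_5$ absorbed in $\psi$. On
either quark field, $\Pi^2$ equals $-\frac12\gamma_{\kappa\lambda}F_{\kappa\lambda}$.
The only structure with three antisymmetrized $\gamma$-matrices is the commutator of
this expression with $\omega_{\alpha\beta\lambda}\gamma_{\alpha\beta\lambda}$, so it
vanishes. The structure with five is evanescent. Its pole is subtracted and its
finite part vanishes at $d=4$.

The terms with one $\gamma$-matrix are
\begin{gather*}
\Gamma_{\alpha\beta}\gamma_\alpha\gamma_\beta\Pi^2\to3O,\qquad
\Gamma_{\alpha\beta}\gamma_\lambda\gamma_\beta F_{\alpha\lambda}\to0,\\
\Gamma_{\alpha\beta}\gamma_\alpha\gamma_\lambda F_{\beta\lambda}\to-2O,\qquad
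\Xi_2\to2O .
\end{gather*}
Thus $(\Xi_1,\Xi_2,\Xi_3)=(5,2,-4)\,O$. The first term of (\ref{easy}) is
$C_q(d-2)^2O/d$. Adding (\ref{easy}) and twice (\ref{emit}),
\begin{equation}
z=-C_F\Big[\frac{2w(d-2)}d+\frac{20w(d-2w)}{d(d+2)}\Big]+C_q(d-4)
+C_g\frac{4w(4-d)}d .
\end{equation}
Therefore
\begin{equation}
z_0=-\frac83C_F,\qquad z_u=-C_F,\qquad z_\ep=-\frac{11}9C_F+2C_A .
\end{equation}
The pole in (\ref{conv}) cancels the poles in (\ref{Hexp}). The finite term in
(\ref{conv}) is $\frac{26}9C_F-2C_A$. Adding it to (\ref{Hexp}) gives (\ref{main})
and (\ref{CU}), which completes the derivation.

The value of $z_0$ is the known anomalous dimension \cite{SV,Kaw}, found here
independently from the hard graphs and from the operator. Equation (\ref{ward})
checks the finite parts of the hard graphs. The $O(\ep)$ and $O(u)$ terms of
(\ref{easy}) and (\ref{emit}) can be checked against a published two-loop result,
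as follows.

By (\ref{star}) and (\ref{prop}), a quark loop adds to the gluon kernel the term
$$f(l^2)\Big[l^2\delta-ll+\frac{d-1}2F-\frac{\ep(d-1)}{d-2}F^T\Big]
=f(\Omega)(\Omega-\Pi\Pi)-\frac{\ep f}{d-2}F^T .$$
Here $f\propto(l^2)^{-\ep}$ is the usual vacuum polarization and $F^T$ is the part
of $F$ transverse to $l$. Longitudinal terms drop out by gauge invariance. The
standard bubble-chain formula \cite{PP} then gives the $n_f$ term of the two-loop
anomalous dimension:
$$\frac{d\ln O}{d\ln\mu^2}\Big|_{n_fa_s^2}=\frac23n_fa_s^2
\Big(z_\ep-z_u-\frac23z_0-\frac14z_g\Big),$$
where $z_g$ is the part of $z_0$ due to the $F$ term of $D_{\alpha\beta}$.

Now take the chromomagnetic operator,
$\Gamma_{\alpha\beta}=\frac12\gamma_{\alpha\beta}$. The first term of (\ref{easy}) is
$C_q(d-4)^2O/d$, and
$$(\Xi_1,\Xi_2,\Xi_3)=\big(\tfrac12(d-1)(d+2),\ (d-2)(5-d),\ 5-3d\big)\,O .$$
Hence $z_0=2C_A-5C_F$, $z_\ep-z_u=\frac72C_F-2C_A$ and $z_g=C_A$. The formula yields
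$n_fa_s^2(\frac{41}9C_F-\frac{43}{18}C_A)$. In the normalization of \cite{MM} this
is multiplied by $-2$, giving $n_f(\frac{41}{9N_c}+\frac29N_c)$. This agrees with
their eq.~(18) in both colour structures.

\medskip
{\bf 6.}~~~
For QCD at $\mu=Q$ our results are
\begin{equation}
C=1-\frac{29}{36}a,\qquad C_U=1-\frac98a,\qquad\frac C{C_U}=1+\frac{23}{72}a .
\end{equation}
The ratio does not depend on the scheme chosen for $O$. Suppose that the first
moments of $F_3$ and $F_1$ are determined for the same flavour combination, with the
same parton-model normalization and with target-mass effects removed. Then
$\int dx\,[F_3-(1+\frac{23}{72}a)F_1]$ has no twist-four term through order
$\alpha_s/Q^2$.

For a direct comparison with \cite{CK} we keep their input. It is
$\Delta=0.167\pm0.006\pm0.026$ at $Q^2=3$ GeV$^2$, without target-mass correction,
and $\dd{O^S}=0.33$ GeV$^2$ \cite{BK} with a 50\% error. The latter is a
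leading-order estimate, and we assume it to be the $\MS$ value at 1 GeV. Then
\begin{equation}
\Delta_4=\frac8{27}\,\frac{0.33\ {\rm GeV}^2}{Q^2}
\Big(\frac{a(Q)}{a(1\,{\rm GeV})}\Big)^{32/81}\Big(1-\frac{29}{36}a(Q)\Big).
\label{d4}
\end{equation}
We use four-loop running \cite{RVL}, with three-loop matching \cite{CKS} at the
$\MS$ masses 1.27 and 4.18 GeV.

Equations (\ref{pert}) and (\ref{d4}) are solved by $a(Q)=0.0886$. At this point
$a(1\,{\rm GeV})=0.122$, $\Delta_{pert}=0.1403$ and
$\Delta_4=0.0326\times0.881\times0.929=0.0267$. The coupling runs through
$a^{(3)}(m_c)=0.1045$ and $a^{(4)}(m_b)=0.0653$ to
\begin{equation}
\alpha_s(M_Z)=0.1125\pm0.001(stat)\,^{+0.004}_{-0.006}(syst)\pm0.003(twist)
\pm0.002(trunc).
\label{as}
\end{equation}
The last error is the shift caused by dropping the $a^4$ term. We add the following
comments.
\begin{itemize}
\item The new correction lowers $\Delta_4$ by 7\%. With $C=1$ one gets $a(Q)=0.0878$
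and $\alpha_s(M_Z)=0.1121$. The shift is about the size of the scheme error quoted
in \cite{CK}.
\item The later CCFR value $GLS=2.55\pm0.06\pm0.10$ at 3.16 GeV$^2$ \cite{Kim}
includes the target-mass and quasi-elastic corrections. This single point gives
$a(Q)=0.082$ and $\alpha_s(M_Z)=0.110^{+0.007}_{-0.012}(exp)$. The new term again
contributes $+0.0004$.
\item We have left out the Cabibbo-suppressed $d\to c$ threshold term \cite{BvN}. To
the extent that the data are not already corrected for it, it lowers (\ref{as}) by
up to 0.001.
\item The division of $\Delta$ into $\Delta_{pert}$ and $\Delta_4$ depends on how the
divergent series is summed \cite{CP}. Here it is truncated as in (\ref{pert}).
Another prescription shifts $O$ by a multiple of $\Lambda^2J$ and leaves $C$
unchanged.
\end{itemize}

\medskip
{\bf 7.}~~~
We have calculated the one-loop coefficient function of the twist-four operator in
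the GLS sum rule and in both Bjorken sum rules. The QCD prediction is now complete
through order $\alpha_s^4$ at leading twist and through order $\alpha_s/Q^2$ at twist
four.

This does not reduce the total error of $\alpha_s$, which is still set by the neutrino
data and by the model estimate of $\dd{O^S}$. It does allow a determination of
$\dd{O^S}$ in the $\MS$ scheme, for instance on the lattice, to be used with NLO
accuracy at $\mu\sim Q$. Evolution over a wide range of $Q^2$ at the same accuracy
also requires the two-loop anomalous dimension of $O$, which we have not calculated.

\clearpage
\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
 &$L_1$&$L_2$&$L_3$\\\hline
$P_{qq}$&$18\kappa_2$&$-10\kappa_3-2\kappa_2$&$12y\kappa_1$\\
$P_{kq}$&$18y\kappa_2$&$-10y\kappa_3-2\kappa_4$&$4y(4y\kappa_1-\kappa_2)$\\
$P_{kk}$&$18t\kappa_2$&$-10t\kappa_3-2\kappa_5$&$4y(5t\kappa_1-2y\kappa_2)$\\
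$P_0$&$72\kappa_2$&$-36\kappa_3$&$72y\kappa_1$\\
$R_q$&$18\kappa_2$&$-10\kappa_3-4y\kappa_1-4\kappa_2$&$4(4y\kappa_1-\kappa_2)$\\
$R_k$&$18t\kappa_1$&$-10t\kappa_1-4y\kappa_2-4\kappa_4$&
$4(5t\kappa_1-2y\kappa_2)$\\\hline
$W_1$&$-12\kappa_3-24y\kappa_1$&$24(\kappa_2-y\kappa_1)$&$24(y\kappa_1-\kappa_2)$\\
$W_2$&$24t\kappa_1+12\kappa_4$&$12(4y^2-t)\kappa_1$&$0$\\
$W_3$&$-36\kappa_2$&$24(y\kappa_1-\kappa_2)$&$-24\kappa_3-12\kappa_2$\\
$W_4$&$36\kappa_2$&$0$&$24(\kappa_2-y\kappa_1)$\\
$W_5$&$-36\kappa_2$&$0$&$-72y\kappa_1$\\
$W_6$&$24(t-y^2)/(tK^2)$&$48y^2/t-12$&$0$\\\hline
\end{tabular}
\caption{Projected numerators of the vertex graph.}
\end{table}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|c|}\hline
 & &$L_1$&$L_2$&$L_3$\\\hline
 &$C_F$&$24(2u+1)\tau$&$-12\tau\,\frac{u^2-2u-2}{u+3}$&
$-12\tau\,\frac{u^2-2u-2}{u+3}$\\
$M^{box}$&$C_q$&$144\tau$&$\frac{36}{u+3}$&$\frac{36}{u+3}+72\tau$\\
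 &$C_g$&$144\tau$&$-\frac{72u\tau}{u+3}$&$-\frac{72u\tau}{u+3}$\\\hline
 &$C_F$&$24h_1-12(3u+2)\tau$&$8(4u+3)h_1+8\tau+\frac4{u+3}$&
$-16uh_1-4(3u+1)\tau+\frac4{u+3}$\\
 & &$+24(u+3)h_2$&$+4(5u^2+8u-1)h_2$&$-4(4u^2+u-11)h_2$\\
$M^{v}$&$C_q$&$-\frac{36}u$&$\frac{36}{(1-u)(2+u)}$&
$\frac{36(2u^2+3u-1)}{u(1-u)(2+u)}$\\
 &$C_g$&$-72\tau$&$24wh_2-24\tau$&$-48wh_2-24\tau$\\\hline
\end{tabular}
\caption{The integrated box graph and one vertex graph, by colour factor. Here
$\tau=wh_3=1/[u(u+2)]$.}
\end{table}

\clearpage
\end{document}
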